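\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\pr{\mathrm{price}}
\def\val{\mathrm{val}}
\def\cV{\mathcal{V}}
\def\cT{\mathcal{T}}

\begin{document}
\title{Optimal Time in the Prisoners and Light Bulb Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each day one of $n$ prisoners, chosen uniformly at random, visits a room with a light bulb that he can switch on or off. Some prisoner must eventually announce, with no risk of error, that all have visited. The best known strategies take order $n\log^2 n$ days in expectation, and the best known lower bound has order $n\log n$. We show that the optimal expected time is $n(\log n)^{3/2}$, up to powers of $\log\log n$.
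\end{abstract}

\section{Introduction}

A group often needs to be certain that each of its members has acted. This is difficult when the members act at unpredictable times and can leave only short messages. The prisoners and light bulb problem is the simplest instance: the order of play is random, and the entire shared memory is one bit. It has been studied as a puzzle, as a problem in distributed computing, and as a test case for the logic of knowledge \citep{winkler,dew,dk}.

We ask how long the prisoners need. It takes about $n\log n$ days for everyone to visit the room. Strategies that take order $n\log^2 n$ days have been known since \citet{wu} and \citet{dfs}, and the optimal order of growth has remained open.

We show that neither bound is tight: the optimal expected time is $n(\log n)^{3/2+o(1)}$. In the known strategies the prisoners pass tokens through the bulb and merge them into ever larger coins, waiting at each denomination for the last holder to appear. Our strategy moves on without the stragglers. It later clears their accounts in many denominations at once.

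The lower bound makes no assumption about how the prisoners behave. We show that any fast strategy implicitly keeps accounts in a small number of currencies. We then use these accounts to edit a successful sequence of visits, so that one prisoner disappears from it while the announcer sees no change.

Our bounds are asymptotic and differ by a power of $\log\log n$. We return to this in the conclusion.

\subsection{Related literature}

Token counting and binary merging, on which our strategy builds, appear in \citet{wu} and \citet{dfs}. \citet{majerech} surveys later refinements, which improve the constants, and suggests that variants of binary merging should be optimal for large $n$. Theorem~\ref{thm:upper} shows that they are not. We know of no earlier lower bound of larger order than $n\log n$.

When the prisoners have no clock and an adversary orders the visits, the problem is a case of the wakeup problem of \citet{fmrt}. \citet{kk} and \citet{hrw} study versions with several rooms. The question there is whether the prisoners can succeed at all.

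Our proofs adapt several standard ideas. The strategy uses greedy vector balancing \citep[see][]{spencer}. The lower bound uses the energy argument behind weak regularity lemmas \citep{fk,ttv}, dependent random choice \citep[see][]{fs}, and the approachability argument of \citet{blackwell}. Separating convex obstructions from divisibility obstructions is familiar from hypergraph matching \citep{km}.

\section{Model}

There are $n$ prisoners and days $t=1,2,\ldots$. The visitors on different days are independent and uniform. The state of the bulb at the end of day $t$ is $b_t\in\{0,1\}$, and $b_0=0$. The visitor on day $t$ knows $t$, sees $b_{t-1}$, chooses $b_t$, and may announce that everyone has visited. Prisoners observe nothing else.

A \emph{strategy} specifies these choices as arbitrary functions of the visitor's identity, his past observations, and shared random bits that are independent of the visitors. It is \emph{safe} if, with probability one, nobody announces before all have visited. Let $\cT(n)$ be the infimum, over safe strategies, of the expected day of the first announcement. Logarithms are natural unless marked otherwise, and $n$ is large throughout.

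\subsection{Tokens}

The following bookkeeping guarantees safety. Every prisoner starts with a positive number of tokens, and every day has a price, fixed in advance. A bulb left on at the end of a day holds that day's price in tokens, and a bulb left off holds none. Visitors pay or receive the difference, and never let their balance become negative. A prisoner who holds all the tokens can announce, since anyone who had not visited would still have his own.

\section{Results}

\subsection{Preliminary observations}

A given prisoner is absent for $xn$ given days with probability about $e^{-x}$. Thus hearing from each of $m$ prisoners takes about $n\log m$ days, and $\cT(n)\geq n\log n$.

In binary merging the price runs through $\Lambda=1,2,4,\ldots$. A visitor whose balance is an odd multiple of $\Lambda$ deposits a coin if the bulb is off, and takes the coin if it is on. Either way his balance becomes a multiple of $2\Lambda$. There are about $\log_2 n$ prices, and waiting for every holder at each of them takes order $n\log^2 n$ days.

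\subsection{The optimal expected time}

Our first result is a faster strategy.

\begin{theorem}\label{thm:upper}
$\cT(n)=O\big(n(\log n)^{3/2}(\log\log n)^{1/2}\big)$.
\end{theorem}

The strategy uses tokens as above. Our second result shows that no other method, including identity-dependent or randomized signaling, does much better.

\begin{theorem}\label{thm:lower}
For all sufficiently large $n$, $\cT(n)\geq n(\log n)^{3/2}/(\log\log n)^{10}$.
\end{theorem}

The next two sections explain the ideas, ignoring powers of $\log\log n$. The proofs are in the appendix.

\section{Clearing many denominations at once}

Suppose that each price in binary merging lasts only about $dn$ days, where $d\approx\sqrt{\log n}$. A fraction $e^{-\Theta(d)}$ of the holders is then left behind. This is tolerable for about $d$ prices, after which the stragglers must be dealt with. Their remainders may have $\log n$ binary digits, so revisiting each denomination would be too slow.

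Instead, each straggler writes his remainder as a vector $c$ of $d$ large digits. The price now changes daily, and its digit vector is a multiple of a sign vector $v\in\{-1,1\}^d$. Whatever $c$ is, a constant fraction of the sign vectors are well correlated with it, and paying such a price makes $c$ shorter. One stage therefore removes a bit from all $d$ digits of almost every straggler. After $(\log n)/d$ stages the digits are small, and $d$ further stages cancel them, one digit at a time. The choice $d\approx\sqrt{\log n}$ balances these two costs.

\section{Removing a prisoner}

Suppose that a strategy usually succeeds within $kn$ days, and let $d\approx k/\log n$. We take a successful run and try to give one prisoner's visits to the others. Each substitute may then behave differently, so his later visits must be reassigned too.

To control this cascade we give almost every visit a price, in about $d$ currencies. The prices describe which visits can be traded for which. There are only about $\exp(d^2)$ possible balances, which is $n^{o(1)}$ when $k$ is well below $(\log n)^{3/2}$. Removing a prisoner creates a debt, and we look for other edits that cancel it exactly.

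If there are none, then convex separation gives a notion of wealth that is nonnegative and nearly conserved by the bulb. Almost everyone ends with no wealth, so any wealth must pass to a few exceptional prisoners. But widely held wealth can be concentrated only through many denominations, and there are too few possible balances for that. Hence few prisoners were ever wealthy. We set them aside and try again, and after a few attempts the edit succeeds.

\section{Conclusion}

With one shared bit, becoming certain that everyone has visited takes about $\sqrt{\log n}$ times as long as the visits themselves. We have not determined the correct power of $\log\log n$. Our constants are also far too large to say anything about the classical case $n=100$. Finally, it would be interesting to know how the answer changes when the switch has more positions, since Lemma~\ref{lem:wealth} uses the fact that it has two.

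\begin{thebibliography}{99}
\bibitem[Blackwell(1956)]{blackwell} D.~Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific Journal of Mathematics}, 6:1--8, 1956.
\bibitem[Dehaye et~al.(2003)]{dfs} P.-O. Dehaye, D.~Ford, and H.~Segerman. One hundred prisoners and a lightbulb. \emph{The Mathematical Intelligencer}, 25(4):53--61, 2003.
\bibitem[van Ditmarsch et~al.(2010)]{dew} H.~van Ditmarsch, J.~van Eijck, and W.~Wu. One hundred prisoners and a lightbulb: logic and computation. In \emph{Proceedings of KR}, 2010.
\bibitem[van Ditmarsch and Kooi(2015)]{dk} H.~van Ditmarsch and B.~Kooi. \emph{One Hundred Prisoners and a Light Bulb}. Springer, 2015.
\bibitem[Fischer et~al.(1996)]{fmrt} M.~J. Fischer, S.~Moran, S.~Rudich, and G.~Taubenfeld. The wakeup problem. \emph{SIAM Journal on Computing}, 25(6):1332--1357, 1996.
\bibitem[Fox and Sudakov(2011)]{fs} J.~Fox and B.~Sudakov. Dependent random choice. \emph{Random Structures \& Algorithms}, 38:68--99, 2011.
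\bibitem[Frieze and Kannan(1999)]{fk} A.~Frieze and R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica}, 19:175--220, 1999.
\bibitem[Haslegrave et~al.(2026)]{hrw} J.~Haslegrave, P.~A. Russell, and M.~Walters. A parallel wakeup problem and multi-room light switch strategies. arXiv:2605.19488, 2026.
\bibitem[Kane and Kominers(2020)]{kk} D.~M. Kane and S.~D. Kominers. Prisoners, rooms, and lightswitches. arXiv:2009.08575, 2020.
\bibitem[Keevash and Mycroft(2015)]{km} P.~Keevash and R.~Mycroft. A geometric theory for hypergraph matching. \emph{Memoirs of the American Mathematical Society}, 233, 2015.
\bibitem[Majerech(2022)]{majerech} V.~Majerech. 100 prisoners and a lightbulb -- looking back. arXiv:2208.00771, 2022.
\bibitem[Spencer(1977)]{spencer} J.~Spencer. Balancing games. \emph{Journal of Combinatorial Theory, Series B}, 23:68--74, 1977.
\bibitem[Trevisan et~al.(2009)]{ttv} L.~Trevisan, M.~Tulsiani, and S.~Vadhan. Regularity, boosting, and efficiently simulating every high-entropy distribution. In \emph{Proceedings of CCC}, 2009.
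\bibitem[Winkler(2004)]{winkler} P.~Winkler. \emph{Mathematical Puzzles: A Connoisseur's Collection}. A K Peters, 2004.
\bibitem[Wu(2002)]{wu} W.~Wu. 100 prisoners and a light bulb. Manuscript, 2002.
\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:upper}}

Let $L=\lceil\log_2 n\rceil$ and $N=2^L$. Each prisoner starts with one or two tokens, $N$ in total. Set
\[
d=\lceil\sqrt{L\log L}\,\rceil,\quad a=\lceil L/d\rceil,\quad Q=2^a,\quad g=\lceil\log_2(100d)\rceil,\quad W=2^{(a+2)g},\quad \eps=W^{-20}.
\]
Then $\log W=\Theta(d)$, $W\geq10^4d^2Q$ and $W\geq(8d+1)^a$. A \emph{stage} consists of $Cdn$ days, for a large even constant $C$, followed by a closing day on which the visitor takes any tokens in the room.

For a power of two $\Lambda$, a prisoner is \emph{$\Lambda$-dirty} if his balance is not a multiple of $\Lambda$. A \emph{sweep from $\Lambda$ to $\Lambda'$} is one stage of binary merging at each of the prices $\Lambda,2\Lambda,\ldots,\Lambda'/2$. After the stage with price $\Lambda$, a $2\Lambda$-dirty prisoner was already $\Lambda$-dirty, or was an absent holder of an odd multiple of $\Lambda$, or was the closing visitor. Hence the expected number of dirty prisoners added by a sweep is at most
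\begin{equation}\label{eq:sweep}
\log_2(\Lambda'/\Lambda)+2\eps N/\Lambda.
\end{equation}

In a \emph{transfer stage} the price is constant. Some prisoners are givers and others are takers, each with a quota of at most $2d$ coins. Until their quotas are met, givers deposit when they find the bulb off and takers take when they find it on.

\begin{lemma}\label{lem:transfer}
In a transfer stage one can mark each participant as unlucky with probability at most $\eps$, so that either all lucky givers or all lucky takers meet their quotas.
\end{lemma}
\begin{proof}
Draw the visitors from two independent uniform sequences, using the first when the bulb is off and the second when it is on. A giver is unlucky if he appears fewer than $2d$ times in the first $Cdn/2$ terms of the first sequence. Define unlucky takers likewise from the second. At least $Cdn/2$ terms of one sequence are used, and Chernoff's bound gives the probability estimate.
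\end{proof}

\begin{lemma}\label{lem:round}
Let $\Lambda$ and $M=N/\Lambda$ be powers of two, both at least $W^{10}$. Suppose that at most $M/W$ prisoners are $\Lambda$-dirty and no balance exceeds $2L^2\Lambda$. Then $O(d)$ stages, with prices below $W\Lambda$, leave at most $M/W^3$ prisoners $W\Lambda$-dirty in expectation.
\end{lemma}
\begin{proof}
\emph{Step 1: funding.} Run a transfer stage with price $\Lambda$ and quotas one. The $\Lambda$-dirty prisoners are the takers, and the other holders are the givers. There are at most $2M$ participants and at least $M/(2L^2)-M/W\geq3M/W$ givers. At most $M/W+1$ coins are deposited, so all lucky givers can finish only if at least $M/W$ givers are unlucky. This has probability at most $2\eps W$. Thus the expected number of takers without a coin is at most $4\eps M$. Call them \emph{lost}, count each as a \emph{mishap}, and call the other takers \emph{active}.

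\emph{Step 2: balancing.} Let $\Gamma=\Lambda/W$ and $\val(c)=\sum_{i=0}^{d-1}c_iQ^i$. Every prisoner keeps a vector $c\in\Z^d$ such that his balance is congruent to $\val(c)$ modulo $\Gamma$. Those who were not takers start with $c=0$. A taker expands his balance modulo $Q^d$, which is a multiple of $\Gamma$, starting from the lowest digit. When the current digit is $r\in[0,Q)$, he writes $r-Q$ and carries one with probability $r/Q$, and otherwise writes $r$. The digits have mean zero and are independent across prisoners, so for each $i$
\begin{equation}\label{eq:mean}
\E\Big|\sum_{\text{prisoners}}c_i\Big|\leq Q\sqrt M.
\end{equation}

For $j=1,\ldots,a$ run the following stage, with $q=Q/2^j$ and $G_j=2^{-gj}\Lambda$. The odd days cycle through the vectors $v\in\{-1,1\}^d$ and have price $G_j+(q\,\val(v)\bmod\Gamma)$. On such a day an active visitor deposits if $|c|>2dq$ and $\langle c,v\rangle\geq|c|/2$, where $|\cdot|$ is the Euclidean norm. He then subtracts $qv$ from his vector. The next day's visitor takes the coin and adds $qv$ to his own vector. If he was already active or lost, he is now lost and we count a mishap. Otherwise he becomes active. When the stage ends, each active prisoner with $|c|>2dq$ becomes lost and counts as a mishap. Since $\Gamma$ divides $G_j$, the congruences are preserved, and so is the sum of all vectors.

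An active prisoner starts the stage with $|c|\leq4dq$. A deposit gives
\[
|c-qv|^2\leq|c|^2-q|c|+dq^2\leq(|c|-q/4)^2,
\]
so he makes at most $8d$ deposits. A newly active prisoner has $|c|=q\sqrt d$ and makes none in that stage. Hence the total number of deposits, and the number of active or lost prisoners, are at most $(8d+1)^aM/W\leq M$.

For uniform $v$ we have $\E\langle c,v\rangle^4\leq3|c|^4$. By the Paley--Zygmund inequality and symmetry, at least $3/32$ of the sign vectors satisfy $\langle c,v\rangle\geq|c|/2$. Since $2^d=o(n)$, a prisoner who needs to deposit gets a chance in any $n$ days with probability bounded below. So he is lost at the end of a given stage with probability at most $\eps$. A deposit reaches an active or lost prisoner with probability at most $M/n\leq2W^{-10}$. The expected number of mishaps is therefore at most $3M/W^{10}$. Each mishap adds at most $3dQ$ to the sum of $|c|$ over lost prisoners.

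\emph{Step 3: cancelling.} Active prisoners now have $|c|\leq2d$. For each $i$ with $Q^i<\Gamma$, run a transfer stage with price $Q^i$. Active prisoners with $c_i>0$ give and those with $c_i<0$ take, with quotas $|c_i|$, and vectors are updated accordingly. Let $X$ be the sum of $c_i$ over active prisoners before the stage, and let $U$ be the number of unlucky participants. By Lemma~\ref{lem:transfer}, at most $|X|+4dU+2$ prisoners who are not lost end with $c_i\neq0$. By \eqref{eq:mean}, the expected number of $\Gamma$-dirty prisoners after these stages is at most
\[
3M/W^{10}+d\big(Q\sqrt M+9dQM/W^{10}+4d\eps M+2\big)\leq M/W^4.
\]
No balance becomes negative. Indeed, a prisoner who became active in stage $j$ received at least $G_j$, where $j=0$ stands for Step 1. He later pays at most $\sum_{i>j}16dG_i+2d^2\Gamma<G_j$.

\emph{Step 4: sweeping.} Sweep from $\Gamma$ to $W\Lambda$. The claim follows from \eqref{eq:sweep}.
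\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Sweep from $1$ to $\Lambda=W^{10}$. While $N/\Lambda\geq W^{10}$, apply Lemma~\ref{lem:round} and multiply $\Lambda$ by $W$. Finally, sweep from $1$ to $N$. This takes $O(L)$ stages, or $O(Ldn)$ days.

With probability $1-o(1)$ nobody visits more than $L^2$ times, which gives the lemma's bound on balances. By \eqref{eq:sweep}, the lemma and Markov's inequality, the bound on the number of dirty prisoners first fails at any given $\Lambda$ with probability at most $1/W$. So with probability $1-o(1)$ at most $2W^{10}$ prisoners hold tokens before the last sweep. With probability at least $1-2\eps LW^{10}$, all of them visit in each of its stages. An even number of them then act in each stage, so the bulb ends off, and after the last stage one prisoner holds all $N$ tokens. If the attempt fails, the prisoners reset their balances and repeat it.
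\end{proof}

\section{A model of a single prisoner}

The remaining sections prove Theorem~\ref{thm:lower}, with new notation. Let $\lambda=\log\log n$ and
\[
A=\frac{\log n}{\lambda^3},\quad K=\lceil\log^2n\rceil,\quad \sigma=\lfloor ne^{-10A}\rfloor,\quad \ell=\lceil e^A\rceil,\quad \alpha=\frac1{100A},\quad \zeta=e^{-A\lambda^2},\quad \eta=\zeta^3.
\]
Suppose that the theorem fails for a large $n$. Fixing the random bits, we obtain a deterministic strategy that is safe on every finite sequence of visitors, and that announces by day $T=kn$ with probability at least $1/2$. Here $k=\Theta((\log n)^{3/2}/\lambda^{10})$, and we take $T$ to be a multiple of $\sigma$. We let play continue until day $T$ even after an announcement. Set
\[
d=k/A,\qquad D=\lceil d\lambda^3\rceil,\qquad H=(2K)^{D+1},\qquad V=(3DH)^D.
\]
Then $\eta=n^{-o(1)}$, and our assumption on $k$ gives
\begin{equation}\label{eq:V}
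\lambda\log V=O(D^2\lambda^2)=o(A).
\end{equation}

A \emph{label} is a triple consisting of a day, the bit seen and the bit left. A \emph{history} is an identity together with a list of labels on increasing days that is consistent with the strategy. A \emph{state} is a history up to a specified time. Divide the days into \emph{slots} of length $\sigma$.

For $\beta\in[0,1]^T$, define a distribution $\pi=\pi_\beta$ on histories as follows. The identity is uniform. In each slot, independently, the prisoner visits with probability $\sigma/n$, on a uniform day $t$ of the slot. He sees $1$ with probability $\beta_t$ and follows the strategy. From any state, the probability of more than $K$ further labels is at most $n^{-10}$.

\begin{lemma}\label{lem:sample}
For each $\beta$, fix a family $\mathcal E_\beta$ of at most $\exp(n^{0.01})$ sets of histories. With probability $1-o(1)$ over the run, there is a $\beta$ such that for all $E\in\mathcal E_\beta$ the fraction $f(E)$ of prisoners whose history is in $E$ satisfies
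\[
f(E)\geq\pi_\beta(E)/2-n^{-0.05}\qquad\text{and}\qquad|f(E)-\pi_\beta(E)|\leq e^{-A}.
\]
\end{lemma}
\begin{proof}
Define $\tilde\pi$ like $\pi$, but with a visit on each day independently with probability $1/n$. On histories with at most $K$ labels, all in distinct slots, $\tilde\pi/\pi=\exp(O(K\sigma/n))$. So it suffices to obtain $|f(E)-\tilde\pi(E)|\leq4n^{-0.1}$.

Fix $\beta$ and $E$. Let $F_t(h)$ be the $\tilde\pi$-probability of $E$ starting from state $h$ at the end of day $t$. The sum of $F_t$ over the actual prisoners moves from $n\tilde\pi(E)$ to $nf(E)$. Its increment on day $t$ has conditional mean $(b_{t-1}-\beta_t)c_t$. Here $c_t\in[-1,1]$ is the average, over prisoners, of the value of $F_t$ after seeing $1$ on day $t$ minus its value after seeing $0$. By Azuma's inequality,
\begin{equation}\label{eq:azuma}
\Big|nf(E)-n\tilde\pi(E)-\sum_t(b_{t-1}-\beta_t)c_t\Big|\leq n^{0.9}
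\end{equation}
except with probability $\exp(-n^{0.7})$.

Suppose that \eqref{eq:azuma} holds but the desired estimate fails. By random sampling, there is a list of $\lceil n^{0.21}\rceil$ actual histories whose averages $c'_t$ satisfy $\sum_t|c_t-c'_t|\leq n^{0.9}$. Then $|\sum_t(b_{t-1}-\beta_t)c'_t|\geq2n^{0.9}$. Add $\pm(n^{0.9}/T)c'$ to $\beta$, with the appropriate sign, and truncate to $[0,1]$. This lowers $\sum_t(b_{t-1}-\beta_t)^2$ by at least $3n^{1.8}/T$. Starting from $\beta=0$, there can be at most $n^{0.21}$ such updates.

With probability $1-o(1)$ nobody visits more than $K$ times. Each update is then specified by $E$, a sign and a list of histories with at most $K$ labels each. So every $\beta$ we can reach belongs to a fixed set of size at most $\exp(n^{0.5})$. A union bound gives \eqref{eq:azuma} for all these $\beta$ and all $E\in\mathcal E_\beta$.
\end{proof}

\section{Prices}

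In this section $\beta$ is arbitrary, probabilities refer to $\pi$, and states are taken at slot boundaries. Let $h$ be a state at the start of the slot of a label $e$, and write $w(h,e)/n$ for the conditional probability that $e$ occurs. Thus $w(h,e)$ is the probability of the bit seen in $e$ if the strategy allows $e$ after $h$, and is zero otherwise. Let $he$ be the resulting state at the end of the slot, and let $p(e)=\E\,w(h,e)$. For a set $R$ of labels, let $u_R(h)$ be the conditional probability that all future labels lie in $R$.

We build a set $R$ in at most $D$ rounds, giving each of its labels a price in $\Z^D$. A state has a \emph{plan of price $a$ over $R$} if, with conditional probability at least $\eta^2$, its future consists of at most $K$ labels, all in $R$, with prices summing to $a$. Such a future \emph{follows} the plan. All these sums will have entries at most $H$ in absolute value, so there are at most $V$ of them. Hence every state with $u_R(h)\geq\eta$ has a plan. Labels are added in two ways.

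\begin{itemize}
\item A label $e$ is \emph{redundant over $R$} if the states $h$ for which $w(h,e)$, $u_R(h)$ and $u_R(he)$ are all at least $\eta$ have probability at least $\eta$. There are then vectors $a,a'$ and a set $S_e$ of such states, of probability at least $\eta^2$, for which $h$ has a plan of price $a$ and $he$ has a plan of price $a'$. We set $\pr(e)=a-a'$.

\item A \emph{hub over $R$} is a set $Y$ of at least $\eta n$ new labels in one slot, with a vector $a'$ and sets of states $(S_y)_{y\in Y}$, that satisfies two conditions. First, for $h\in S_y$ we have $w(h,y)\geq\eta$, and $hy$ has a plan of price $a'$ over $R$. Second, each $y\in Y$ has at least $2|Y|/3$ \emph{neighbors}, meaning labels $y'\in Y$ with $\pi(S_y\cap S_{y'})\geq\eta$. The labels of the $i$th hub are priced at the $i$th unit vector $\mathbf 1_i$.
\end{itemize}

Prices assigned in round $j$ have entries at most $(2K)^j$ in absolute value, as required.

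\begin{proposition}\label{prop:prices}
Using at most $D$ rounds and at most $D$ hubs, we can build a set $R$ such that a history has a label outside $R$ with probability at most $e^{-A}\log^4n$.
\end{proposition}
\begin{proof}
If the construction below ever creates more than $D$ hubs, continue it with all prices treated as zero. Our count of hubs remains valid, and shows that this does not happen.

\emph{Step 1: a threshold.} Let $m_i=2^in/20$ for $0\leq i\leq I$, where $I=O(\lambda)$ is maximal with $m_I\leq An$. For $\tau\in[e^{-2A},e^{-A}]$ let $\mu=\tau\log^4n$. Call $e$ \emph{rare} if $p(e)<\tau$, and let $N_i$ count the labels with $\tau\leq p(e)\leq K^3\mu e^{2m_i/n}$. There are $4T$ labels. If $\log\tau$ is uniform, then $\sum_{\text{rare}}p(e)/\tau$ has mean at most $4T/A$, and $N_i$ has mean $O((\lambda+m_i/n)T/A)$. We can therefore fix $\tau$ with
\begin{equation}\label{eq:tau}
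\sum_{e\text{ rare}}p(e)/n=O(d\tau),\qquad\sum_iN_i/m_i=O(d\lambda).
\end{equation}
Reject the rare labels. The others are \emph{undecided} until they are added to $R$ or rejected.

\emph{Step 2: windows.} A \emph{window of level $i$} is an interval of slots with at most $m_i$ undecided labels. Cut the whole time range greedily into windows of level $I$, and process them from last to first. To process a window, first spend a round adding its undecided labels that are redundant over the current $R$. If $i>0$, then cut it greedily into windows of level $i-1$ and process these from last to first. If $i=0$, apply Step 3, which decides its remaining labels.

When we reach a window, all later labels are decided. Let $F$ be the event that the history has a rare label, or a rejected label after the window. We maintain the invariant $\pi(F)\leq\mu$, which is verified in Step 5.

Let $B$ be the set of labels of the window that are still undecided after its first round. With $R$ denoting the set before that round, each $e\in B$ satisfies
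\[
p(e)\leq2\eta+\pi\big(u_R(h)<\eta\big)+\E\big[w(h,e);\,u_R(he)<\eta\big].
\]
From any state, the prisoner avoids all the undecided labels of the window with probability at least $e^{-2m_i/n}\geq2\eta$. So from a state in the window with $u_R<\eta$, the event $F$ has probability at least $e^{-2m_i/n}/2$. The second term is thus at most $2\mu e^{2m_i/n}$. The sum over $e$ of the third term, divided by $n$, is at most $2e^{2m_i/n}\E[\text{number of labels};F]\leq3K\mu e^{2m_i/n}$. Since $|B|\leq An$,
\begin{equation}\label{eq:B}
\sum_{e\in B}p(e)/n\leq6K\mu e^{2m_i/n}.
\end{equation}
In particular, all but $6n/K^2$ labels of $B$ are counted by $N_i$. The numbers $W_i$ of windows of each level created so far therefore satisfy $W_I=O(d)$ and
\[
W_{i-1}\leq W_i+2(N_i+6W_in/K^2)/m_{i-1}.
\]
By \eqref{eq:tau}, every $W_i$ is $O(d\lambda)$.

\emph{Step 3: a window of level zero.} Here $|B|\leq n/20$. Let $R_0$ be the current set and $J=\lceil10\lambda\rceil$. The \emph{phase} of a state is $J$ minus its number of labels in $B$, or zero if this is negative. For $j=1,\ldots,J$ we construct $R_j$ in two rounds. Put
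\[
f(h,e)=w(h,e)\,u_{R_{j-1}}(he)^\alpha
\]
if $h$ has phase $j$ and $u_{R_{j-1}}(he)\geq\zeta$, and $f(h,e)=0$ otherwise.

Start with $R'=R_{j-1}$ and go through the slots from last to first. A state $h$ is \emph{stuck} if $u_{R'}(h)<\eta$ for the current $R'$. A label $e\in B\setminus R'$ is a \emph{candidate} if $\E[f(h,e);h\text{ stuck}]\geq\tau/2$. While the current slot has at least $\tau^2\sigma$ candidates, add to $R'$ a hub over $R_{j-1}$ consisting of at least $\tau^4\sigma$ of them. When all slots are done, form $R_j$ by adding to $R'$ the labels of $B$ that are redundant over $R'$. Finally, reject $B\setminus R_J$. The whole construction uses $O(d\lambda^2)\leq D$ rounds.

We check that the hub exists. For a candidate $e$, the nonzero value of $w(\cdot,e)$ is at least $\tau/2$. By the pigeonhole principle there are a vector $a'$ and a set $C$ of at least $\tau^2\sigma/V$ candidates with the following property. For each $e\in C$, the set $S_e$ of states $h$ such that $f(h,e)>0$ and $he$ has a plan of price $a'$ has probability at least $\kappa=\tau/(2V)$. For a random state $h$ let $Y_0=\{e\in C:h\in S_e\}$, and let $X$ count the ordered pairs in $Y_0$ with $\pi(S_e\cap S_{e'})<\eta$. Then
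\[
\E\big[|Y_0|^2-100X\big]\geq(\kappa^2-100\eta)|C|^2\geq\kappa^2|C|^2/2.
\]
Choose $h$ attaining this bound. Delete the labels with more than $|Y_0|/10$ non-neighbors in $Y_0$; there are at most $|Y_0|/10$ of them. What remains is a hub of size at least $\kappa|C|/2\geq\tau^4\sigma$, by \eqref{eq:V}.

\emph{Step 4: counting its hubs.} Let the window run from slot boundary $s_0$ to $s_1$, and let $h_s$ be the state at boundary $s$. Put $G(s)=\E\,u_R(h_s)^\alpha$, evaluated once all labels after $s$ are decided. Within the window put $Z_s=u_{R_j}(h_s)^\alpha$, where $j$ is the phase of $h_s$. Call the slot starting at $s$ \emph{faulty} if the history has a label in it outside this $R_j$. By Jensen's inequality,
\[
\gamma_s=Z_s-\E[Z_{s+1};\text{ not faulty}\mid h_s]\geq0.
\]
Summing over the window gives
\begin{equation}\label{eq:gap}
\sum_s\E\gamma_s=G(s_0)-G(s_1)+\sum_s\E[Z_{s+1};\text{ faulty}].
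\end{equation}

We first bound the last sum. Rare labels contribute at most their total $p(e)/n$. Labels of $B$ met in phase zero contribute at most $7K\mu\sum_{i\geq J}20^{-i}\leq\tau$, by \eqref{eq:B}. In phase $j\geq1$, a label $e\in B\setminus R_j$ contributes at most $(\E f(h,e)+\zeta^\alpha p(e))/n$. Since $e$ is not redundant over $R'$, we have $\E f(h,e)\leq\tau/2+2\eta$, unless $e$ is one of the fewer than $\tau^2\sigma$ candidates left in its slot. As $\zeta^\alpha=e^{-\lambda^2/100}$, each phase contributes $O(\tau)$.

Next we bound the left side of \eqref{eq:gap} from below. Consider the addition of a hub $Y$. Let $\bar f(h)$ be the average of $f(h,e)$ over $e\in Y$, and call $h$ \emph{revived} if it was stuck and $\bar f(h)\geq\tau/4$. Then $\E[\bar f;\text{ revived}]\geq\tau/4$. Since $|Y|/n\geq e^{-19A}$, a revived state satisfies
\[
u_{R'\cup Y}(h)\geq e^{-19A}\max\big\{\bar f(h)^{1/\alpha},\ \zeta\bar f(h)\big\},
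\]
where the first bound uses Jensen's inequality. Hence $Z_s\geq\bar f(h)/2$ and $u_{R'\cup Y}(h)\geq\zeta^2>\eta$. In particular no state is revived twice. If the window creates $r$ hubs, then
\[
\sum_s\E[Z_s;\,h_s\text{ revived}]\geq r\tau/8.
\]

Split a history within the window into \emph{segments}, ending a segment after each slot in which it has a label outside $R_0$. Suppose that $h_s$ is revived and its segment ends at the random boundary $s'$. The conditional expectation of $\gamma_s+\cdots+\gamma_{s'-1}$ is
\[
Z_s-\E[Z_{s'};\text{ last slot not faulty}\mid h_s].
\]
The segment ends with a label of $B$ with probability at most $1/20$. By H\"older's inequality, this case contributes at most $20^{\alpha-1}Z_s$ to the subtracted term. In the remaining case the history stays in $R_0$ until $s_1$, which contributes at most $u_{R_0}(h_s)^\alpha\leq\eta^\alpha\leq\zeta^\alpha Z_s$. So the conditional expectation is at least $Z_s/2$.

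We apply this to the first revived state in each segment. Later ones are negligible. Indeed, when the earlier state was stuck, $R'$ already gave the later one value at least $\zeta^2$. So the probability of revivals at two given boundaries of one segment is at most $\eta/\zeta^2=\zeta$, and $(T/\sigma)^2\zeta\leq\tau$. Thus $\sum_s\E\gamma_s\geq r\tau/16-\tau$, and \eqref{eq:gap} yields
\[
G(s_0)\geq G(s_1)+r\tau/16-O(J\tau)-\sum_{e\text{ rare, in the window}}p(e)/n.
\]

\emph{Step 5: summing.} The windows of level zero processed so far cover a final interval of time. We have $G=1$ at day $T$ and $G\leq1$ always. Summing the last inequality and using \eqref{eq:tau}, we find that there are $O(d\lambda^2)\leq D$ hubs in total, and that $1-G(s_0)=O(d\lambda^2\tau)$. Since $1-u\leq(1-u^\alpha)/\alpha$, a history has a rejected label after $s_0$ with probability $O(k\lambda^2\tau)$. Together with \eqref{eq:tau}, this proves the invariant $\pi(F)\leq\mu$ and the proposition.
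\end{proof}

Fix such an $R$ for each $\beta$. The \emph{balance} of a history at time $t$ is the total price of its labels after day $t$. A history is \emph{regular} if it has at most $K$ labels, all in $R$ and in distinct slots, and at each slot boundary its state has a plan over $R$ whose price is its balance.

For each vector $a$, consider the event that the history has at most $K$ labels, all in $R$, of total price $a$. By optional stopping, the probability that this event occurs after its conditional probability has fallen below $\eta^2$ is at most $\eta^2$. Hence
\begin{equation}\label{eq:regular}
\pi(\text{not regular})\leq e^{-A}\log^4n+n^{-10}+V\eta^2.
\end{equation}

\section{Editing a run}

Every set of histories to which we apply Lemma~\ref{lem:sample} is determined by $\beta$ and $n^{o(1)}$ further bits. These specify a bounded number of days, indices, labels, vectors and histories with $O(K)$ labels, and possibly a set of price sums. We let $\mathcal E_\beta$ consist of all these sets.

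In a run, the \emph{default} on day $t$ for the bit $x$ is the bit that a majority of the $n$ prisoners would leave if they saw $x$ on that day, with ties broken in favor of $0$. A day is \emph{constant} if its default does not depend on $x$. Given the past, the visitor follows the default with probability at least $1/2$. We can therefore fix a run and a $\beta$ such that someone announces, the conclusion of Lemma~\ref{lem:sample} holds, and:
\begin{enumerate}
\item[(a)] nobody visits more than $K$ times;
\item[(b)] at most $\sqrt n$ days have a visitor who also visited in the preceding $\ell$ days;
\item[(c)] among any $K-2$ successive constant days, the default is followed at least once.
\end{enumerate}

We now edit this run. At all times each day has a label, the bit seen on each day is the bit left the day before, and each day is either assigned to a prisoner or \emph{vacant}. The labels assigned to a prisoner always form a history. A prisoner is \emph{fresh} if we have not yet used him and he is not the announcer, whose history we never change. We will use only $n^{o(1)}$ prisoners. So each set in $\mathcal E_\beta$ of probability at least $\eta^{10}$ contains the history of a fresh prisoner.

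To \emph{cut} a prisoner at a given time is to make all his later days vacant. We keep a \emph{ledger} in $\Z^D$. A vacant day with a label in the $i$th hub may be \emph{set aside}, and then counts $\mathbf 1_i$ in the ledger. A prisoner cut at the start of that hub's slot may be declared \emph{waiting}, provided that his state lies in $S_y$ for at least $\eta|Y|/3$ of its labels $y$. He then counts $-\mathbf 1_i-a'$, where $a'$ is the hub's vector.

\begin{lemma}\label{lem:ops}
The following operations are possible. Each uses at most $(2K+1)^{D+1}$ fresh prisoners, and any other vacancies it leaves are set aside.
\begin{enumerate}
\item \emph{Fill:} assign or set aside a given vacant day with label $e\in R$, adding $\pr(e)$ to the ledger.
\item \emph{Vacate:} given a set $U\subseteq R$ of at least $\eta^3n$ labels, specified as above, make vacant a day with some label $e\in U$, subtracting $\pr(e)$.
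\item \emph{Finish:} extend the history of a used prisoner whose current state has a plan of price $a$, subtracting $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the round in which labels were added. Finishing reduces to at most $K$ applications of Vacate to the labels allowed by the plan, as follows. After $i$ steps we maintain that, with conditional probability at least $\eta^2(1-i/(2K))$, the future has at most $K-i$ labels, all allowed, whose prices sum to the amount still to be subtracted. If this amount is zero, stop. Otherwise the future has a first label, and any given label is first with probability at most $1/n$. So at least $\eta^2n/(2K)$ labels preserve the invariant. Vacate one and assign it to the prisoner.

To fill a hub label, set it aside. To fill a redundant label $e$, take a fresh prisoner whose state is some $h\in S_e$ and whose future follows the plan of price $a$. This event has probability at least $\eta^4$. Cut him at $h$ and fill the vacated days, which adds $a$. Assign $e$ to him and finish him from $he$, which subtracts $a'$.

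To vacate, keep at least $\eta^4n$ labels of $U$ that lie in one slot. Take a fresh prisoner who has one of these labels $e$, from a state $h\in S_e$, and then follows the plan of price $a'$. If $e$ is in a hub $Y$, also require that $h$ allows him to wait. Such states have probability at least $\eta/3$, because $\sum_{y\in Y}\pi(S_e\cap S_y)\geq2\eta|Y|/3$. The whole event has probability at least $\eta^9$. Cut him at $h$ and fill his days after $e$, which adds $a'$. If $e$ is redundant, finish him from $h$, which subtracts $a$. Otherwise declare him waiting.

Each Fill or Vacate uses at most one fresh prisoner and $2K$ operations on labels from earlier rounds. This gives the stated bound.
\end{proof}

\begin{lemma}\label{lem:clear}
Suppose that $n^{o(1)}$ prisoners have been used, all vacant days are set aside, and the ledger is zero. Then all vacancies can be removed, using only waiting prisoners and $n^{o(1)}$ fresh ones.
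\end{lemma}
\begin{proof}
Treat the hubs from last to first. The plans of the $i$th hub $Y$ involve only earlier hubs. So once the later hubs are cleared, coordinate $i$ of the ledger shows that $Y$ has equally many days set aside and prisoners waiting. We cancel them in pairs.

Suppose that $y$ is set aside, and consider a set of at least $\eta^3n$ of its neighbors. Take a fresh prisoner who has a label $y'$ in this set, from a state $h\in S_y\cap S_{y'}$, and then follows the hub's plan. Cut him at $h$, set $y'$ aside, fill his later days, assign $y$ to him, and finish him. This \emph{swaps} $y$ for $y'$ and leaves the ledger unchanged.

Now let a waiting prisoner have state $h$, and let $U=\{y''\in Y:h\in S_{y''}\}$. Each $y''\in U$ shares at least $|Y|/3$ neighbors with $y$. Hence at least $|Y|/6$ neighbors of $y$ have at least $|U|/6\geq\eta^3n$ neighbors in $U$. Two swaps therefore turn $y$ into a label of $U$. Assign it to the waiting prisoner and finish him. The ledger is again unchanged, and any new entries belong to earlier hubs.

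Clearing a hub multiplies the number of used prisoners by at most $(2K+1)^{D+3}$. The total factor is at most $V^2$.
\end{proof}

The edits so far leave the bulb unchanged. Our last edit changes it. An interval of at most $\ell$ days is \emph{replaceable} if following the defaults from the original bit before it leads to the original bit at its end. Suppose that its visitors are distinct, regular and fresh. For each of its days $t$, choose a \emph{substitute} who would follow this default path on day $t$. The substitutes must be regular, fresh, and distinct from each other and from the visitors.

A \emph{replacement} cuts each visitor at the start of the slot of his visit, and cuts each substitute just before his day. It relabels the interval by the default path and assigns it to the substitutes. It then fills the other vacated days and finishes each visitor, using the plan given by regularity. The ledger changes by
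\begin{equation}\label{eq:z}
z=\sum_t\big(\text{balance of substitute $t$ at time }t-1\big)-\sum_t\pr(e_t),
\end{equation}
where $e_t$ is the original label of day $t$. Note that $|z|\leq\ell V$.

\section{Proof of Theorem~\ref{thm:lower}}

Balances and defaults always refer to the original run. Let $\cV_0$ be the set of vectors that occur as a balance of at least $\sqrt n$ regular prisoners. We can add any vector of $\cV_0$ to the ledger by cutting such a prisoner and filling his days. For $\cV\subseteq\cV_0$, a prisoner is \emph{$\cV$-good} if he is regular and all his balances lie in $\cV$. By \eqref{eq:regular} and Lemma~\ref{lem:sample}, all but $e^{-A/2}n$ prisoners are $\cV_0$-good.

If $m$ vectors of $\cV_0$ have distinct subset sums, then $2^m\leq(2mH+1)^D$, and so
\begin{equation}\label{eq:sums}
m=O(\log V).
\end{equation}

\begin{lemma}\label{lem:wealth}
Let $e^{-A/2}\leq\delta\leq e^{-A/4}$. Suppose that all but $\delta n$ prisoners are $\cV$-good and that $n^{o(1)}$ have been used. Call a prisoner \emph{eligible} if he is $\cV$-good and fresh. Let $\varphi$ be a linear function with $0\leq\varphi\leq1$ on $\cV$, and call $\varphi$ of a balance \emph{wealth}. Suppose that every replacement with eligible visitors and substitutes has $\varphi(z)\geq-\delta^3$. Then at most $K^5\delta n$ eligible prisoners ever have wealth at least $1/\log n$.
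\end{lemma}
\begin{proof}
At most $2\delta n$ prisoners are ineligible. Let $q_t$ be the $\lceil n/4\rceil$th largest wealth of an eligible prisoner at time $t$. Given a time $t_1$, let $q=\max_{t\geq t_1}q_t$. Let $\rho(\theta)n$ be the largest number of eligible prisoners with wealth at least $\theta$ at any one time $t\geq t_1$.

\emph{Claim 1. For $\theta>0$, at most $K(\rho(\theta)+\delta)n$ eligible prisoners have wealth at least $2\theta$ at some time $t\geq t_1$.}

Let $E_t$ be the set of histories that have at most $K$ labels in $(t_1,t]$, all in $R$, with a total price $v$ satisfying $\varphi(v)\leq-\theta$. Put $E_t=E_T$ for $t>T$. A prisoner counted in the claim has wealth at least $\theta$ at $t_1$, or lies in some $E_t$. An eligible prisoner in $E_t$ has wealth at least $\theta$ at $t$, so $\pi(E_t)\leq\rho(\theta)+3\delta$. Under $\pi$, once $E_t$ first holds it keeps holding for $n$ days with probability at least $1/4$. Therefore $\pi(\bigcup_tE_t)\leq4(k+1)(\rho(\theta)+3\delta)$, and Lemma~\ref{lem:sample} gives the claim.

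\emph{Claim 2. Call an eligible prisoner \emph{modest} if his wealth is at most $c$ from time $t_1$ on, and suppose that at most $\kappa n$ eligible prisoners are not modest. At any time $t\geq t_1$, the modest prisoners have total wealth at most $\big(K^3c(\kappa+\delta)+k(q+\delta^3)\big)n$.}

Their total wealth is the sum of their later \emph{payments} $\varphi(\pr(e))$. On any day at least $n/2$ prisoners would follow a given default, so at least $n/5$ eligible prisoners with wealth at most $q$ could act as substitutes. By \eqref{eq:z} and the hypothesis, the payments in a replaceable interval with distinct eligible visitors total at most $q+\delta^3$ times its length.

Split the days after $t$ into consecutive \emph{excursions}. Each starts from the true bit and follows the defaults until the first day that ends with the default path and the true bit in agreement. We stop it early after $\ell$ days, or at day $T$. While the two paths differ, an excursion ends if the visitor deviates from the default on a nonconstant day, or follows it on a constant day. By (c), an excursion thus contains at most $K$ deviations.

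Call an excursion \emph{spoiled} if it is stopped early, has a repeated visitor, or has a visitor who is not modest. By (a) and (b), at most $3K(\kappa+\delta)n$ excursions are spoiled. The others are replaceable, so the bound above applies to them. In a spoiled excursion, a day without a deviation is itself a replaceable interval, so a modest visitor pays at most $q+\delta^3$ on it. On a day with a deviation he pays at most $c$. Summing proves the claim.

\emph{Claim 3. We have $q_t\leq\delta$ for all $t$.}

The positive values of $\varphi$ on $\cV$ occupy $r=O(\log V)$ dyadic intervals. This follows from \eqref{eq:sums}, since values taken from every second occupied interval have distinct subset sums. Let $P=K^6$. By \eqref{eq:V}, $P^{O(r)}=e^{o(A)}$. So there is a $\theta\in[\delta^2,\delta]$ such that no value lies in $[\theta/P,\theta)$.

Suppose that the claim fails, and let $t_1-1$ be the last time with $q_t\geq\theta$; recall that $q_T=0$. Then $q<\theta/P$, and at least $n/5$ eligible prisoners have wealth at least $\theta$ at time $t_1$. Split the values that are at least $\theta$ into clusters, cutting wherever consecutive values have ratio at least $P$. Let the clusters, in increasing order, have minima $l_i$ and maxima $c_i$, for $1\leq i\leq m$. Then $\prod_i(Pc_i/l_i)=e^{o(A)}$. Put $\rho_i=\rho(l_i)$ and $\rho_{m+1}=0$.

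By Claim 1, applied at $l_{i+1}/2$ when $i<m$, we may use Claim 2 with $c=c_i$ and $\kappa=K(\rho_{i+1}+\delta)$. At some time the modest prisoners hold at least $l_i(\rho_i-\kappa)n$. Hence
\[
l_i\rho_i\leq K^5c_i(\rho_{i+1}+\delta)+\theta/10.
\]
We have $\rho_1\geq1/5$. Suppose inductively that $l_i\rho_i\geq\theta/5$ and $\rho_i\geq\frac15\prod_{j<i}l_j/(Pc_j)$. Then
\[
\rho_{i+1}+\delta\geq\frac{l_i\rho_i}{2K^5c_i}\geq e^{-o(A)},\qquad\text{and so}\qquad\rho_{i+1}\geq\frac{l_i\rho_i}{Pc_i}.
\]
For $i<m$ this continues the induction, since $l_{i+1}\geq Pc_i$. For $i=m$ it contradicts $\rho_{m+1}=0$.

Finally, take $t_1=0$, $c=1$ and $\kappa=0$. By Claims 2 and 3, the total wealth of eligible prisoners never exceeds $2K^3\delta n$. Thus $\rho(1/(2\log n))\leq4K^3\delta\log n$, and Claim 1 completes the proof.
\end{proof}

We need two facts about a set $\cV\subseteq\cV_0$. First, if $x$ is a combination of linearly independent vectors of $\cV$, then its coefficients are at most $V|x|$ in absolute value. This is Cramer's rule, as these integer vectors have Gram determinant at least one. Second, every $x$ in the lattice generated by $\cV$ is an integer combination of $\cV$ with coefficients at most $V^5|x|$ in absolute value. To see this, choose a basis of the span from $\cV$. It generates a sublattice of index at most $V$. Subtracting at most $V$ vectors of $\cV$ moves $x$ into this sublattice, and then the first fact applies.

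\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We make a series of attempts, each starting from the original run. In each we have a set $\cV$ such that all but $\delta n$ prisoners are $\cV$-good. Initially $\cV=\cV_0$ and $\delta=e^{-A/2}$. Let $\mathcal C$ be the convex cone generated by $\cV$, and set $M=\ell^2V^4/\delta^3$ and $Q=2V^5M$. Both are $n^{o(1)}$.

Choose a fresh $\cV$-good prisoner, the \emph{absentee}. Cut him at time $0$ and fill his days. Denote the current ledger by $y$, and put $y'=y+Q\sum_{v\in\cV}v$. Let $\xi$ be $y'$ minus its nearest point in $-\mathcal C$. Then $\xi$ lies in the span of $\cV$, and $\langle\xi,v\rangle\geq0$ for all $v\in\cV$. By the first fact, $\max_v\langle\xi,v\rangle\geq|\xi|/V^2$.

While $|\xi|>M$, let $\varphi=\langle\xi,\cdot\rangle/\max_v\langle\xi,v\rangle$. Look for a replacement with eligible visitors and substitutes such that $\varphi(z)<-\delta^3$. If there is one, perform it. The new squared distance from $y'$ to $-\mathcal C$ is at most
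\[
|\xi+z|^2\leq|\xi|^2-2\delta^3M/V^2+\ell^2V^2\leq|\xi|^2-1.
\]
So there are $n^{o(1)}$ replacements in an attempt. Each $\pr(e_t)$ in \eqref{eq:z} is a difference of two vectors of $\cV$, so $y$ stays in the lattice generated by $\cV$.

If there is no such replacement, the attempt fails. By Lemma~\ref{lem:wealth}, we can start a new attempt with $\{v\in\cV:\varphi(v)<1/\log n\}$ in place of $\cV$, and $K^6\delta$ in place of $\delta$. The $i$th failure gives a function $\varphi_i$ and a vector $v_i$ with $\varphi_i(v_i)=1$, and $0\leq\varphi_i(v_j)<1/\log n$ for all $j>i$. Any $\log n$ or fewer of these vectors therefore have distinct subset sums. By \eqref{eq:sums} there are only $O(\log V)$ failures. By \eqref{eq:V}, $\delta$ stays below $e^{-A/4}$, as the lemma requires.

Hence some attempt reaches $|\xi|\leq M$. By Carath\'eodory's theorem, $-y'=\sum_vc_vv-\xi$, where the $c_v$ are nonnegative and supported on linearly independent vectors. By the first fact they are $n^{o(1)}$. The lattice vector $-y'-\sum_v\lfloor c_v\rfloor v$ has norm at most $2M$. By the second fact it is an integer combination of $\cV$ with coefficients at most $Q$ in absolute value. It follows that $-y=-y'+Q\sum_vv$ is a sum of $n^{o(1)}$ vectors of $\cV$. Add these to the ledger, making it zero, and apply Lemma~\ref{lem:clear}.

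We obtain a run of the strategy in which the absentee never visits. The announcer has his original history, so he still announces. This contradicts safety.
\end{proof}

\end{document}
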